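\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Galaxy Rotation Curves for Arbitrary Palatini Conformal Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the conformal factor of Palatini $f(\hat R)$ gravity can change a rotation curve. The Lagrangian is not assumed to be analytic or close to Einstein's. For spherical galaxies we derive an exact formula for the circular velocity of the dark metric in which $f$ does not appear, and prove that this velocity is the Newtonian one of the baryons up to an explicit error, about $1\,(\mathrm{km/s})^2$ in $v^2$. Without spatial symmetry, the gravitating mass of a static pressureless source is at most $3/2$ times its energy. The physical metric behaves differently: we construct exact spherical solutions with a prescribed rotation curve and arbitrarily small mass. Cold discs cannot use this freedom. They obey an exact sum rule which, in the Newtonian regime, limits the mean excess of $v^2$ to twice the mean squared vertical velocity dispersion. The constants $3/2$ and $2$ are optimal.
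\end{abstract}

\maketitle

\section{Introduction and motivation}

The outer parts of spiral galaxies rotate faster than General Relativity (GR) predicts from their visible matter \cite{rubin}. One may attribute this to undetected particles \cite{bertone} or to a change in the law of gravity. Proposals of the second kind include Modified Newtonian Dynamics \cite{milgrom}, its relativistic extension \cite{teves}, metric $f(R)$ gravity \cite{cct} and Weyl gravity \cite{mannheim}.

Palatini $f(\hat R)$ gravity is an economical candidate because it adds no propagating field. It contains the physical metric $g$, to which matter is coupled, and the ``dark metric''
\begin{equation}
h=\Omega g,\qquad \Omega=f'(\hat R),
\end{equation}
which generates the connection \cite{darkmetric}. The action makes test bodies follow geodesics of $g$. In the Ehlers--Pirani--Schild (EPS) interpretation one postulates instead that they follow geodesics of $h$ \cite{eps,fatibene}.

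Sporea, Borowiec and Wojnar \cite{sbw} adopted the EPS interpretation and obtained an approximate circular velocity for a spherical galaxy with $f=\hat R+\gamma\hat R^2$. Their fitted curves were almost Newtonian, and they expected other Lagrangians to do better. They later fitted the law $v^2=(M/r)[1+0.352(1+r/r_0)]$ to eighteen galaxies, and left open the problem of finding a Lagrangian whose dark metric produces it \cite{wsb}. Other attempts to replace dark matter by Palatini gravity can be found in Refs.~\cite{sefiedgar,parbin}.

The strongest negative result known to us is due to Hernandez-Arboleda, Rodrigues, Toniato and Wojnar \cite{hrtw}. Using geodesics of $g$, they showed that the Palatini correction has the wrong radial shape in a sample of 122 galaxies. They assume weak fields and $f=\hat R+\gamma\hat R^2+O(\hat R^3)$, so that the extra potential is linear in the density. For general $f$ this potential is a free function of the density, and its shape can be adjusted. It is also known that spherical solutions stay close to those of GR for particular $f$ \cite{kainulainen}, that a small density-dependent conformal factor acts as a pressure \cite{brax,toniato}, and that a conformally coupled scalar does not enhance weak-field lensing \cite{bs}.

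Our aim is to treat all Lagrangians and both metrics. We first bound the gravitating mass of any stationary source. We then find the dark-metric velocity of a spherical galaxy exactly and prove a nonperturbative error bound, which answers the question of Ref.~\cite{wsb} in the negative. Next we show that the physical metric of a spherical galaxy can have any nonrelativistic rotation curve, so the shape of a single curve cannot exclude all $f$. The obstruction that does hold for all $f$ comes from the vertical equilibrium of discs. The Starobinsky model serves as an example, and conclusions are drawn in the last section. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Velocities for an arbitrary conformal factor}

We begin with kinematics. Consider a stationary, axisymmetric galaxy with a plane of reflection symmetry. On that plane the dark metric can be written as
\begin{equation}\label{plane}
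-L^2dt^2+x^2(d\varphi-\omega\,dt)^2+d\ell^2 ,
\end{equation}
where $L$, $x$ and $\omega$ depend on $\ell$. A dot will denote $d/d\ell$. We put
\begin{equation}
\psi=-\tfrac12\ln\Omega,\qquad u=\Omega^{-2}=e^{4\psi}.
\end{equation}
The lapse and the circumferential radius of $g$ are $N=e^\psi L$ and $r=e^\psi x$. The optical radius $b=x/L=r/N$ is common to both metrics. So is the speed $v=b\,(d\varphi/dt-\omega)$ of a given circular path, as measured by observers of zero angular momentum.

A circular path is a geodesic of $g$ when $e^{2\psi}[L^2-x^2(d\varphi/dt-\omega)^2]$ is stationary in $\ell$ at fixed $d\varphi/dt$. Where $\dot x>0$ this condition reads
\begin{equation}\label{Delta}
\frac{d\psi}{d\ln x}=\Delta\equiv\frac{v^2-\beta v-v_h^2}{1-v^2},\qquad
v_h^2\equiv\frac{d\ln L}{d\ln x},\qquad \beta\equiv b\,\frac{d\omega}{d\ln x}.
\end{equation}
The circular geodesics of $h$ are the roots of the numerator. In the static case $\beta=0$ and their speed is $v_h$. From now on $v$ denotes the speed on circular geodesics of $g$.

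\subsection{Field equations and the gravitating mass}\label{secmass}

The Palatini equations are \cite{olmo}
\begin{equation}\label{pal}
\Omega R_{\mu\nu}(h)-\tfrac12fg_{\mu\nu}=8\pi T_{\mu\nu},\qquad 2f-\hat R\,\Omega=8\pi\tau ,
\end{equation}
where $\tau=-g^{\mu\nu}T_{\mu\nu}$ and the second equation is the trace of the first. We take $\tau\ge0$, as holds for stars and gas. We call $f$ \emph{admissible} if $f(0)=0$, $f'(0)=1$, $f'>0$, $f$ is $C^1$ (and $C^2$ away from the origin), and the trace equation has a continuous branch $\hat R(\tau)$ which starts at $\hat R(0)=0$ and is $C^1$ for $\tau>0$. The first two conditions remove the vacuum cosmological constant and normalize Newton's constant. Nothing is assumed about the size of $\Omega-1$. We consider solutions with $h$ of class $C^2$ and $\Omega$ continuous and piecewise $C^1$.

Raising the index with $h$ on the left and with $g$ on the right, one obtains the Einstein-frame equations
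\begin{equation}\label{einstein}
G^\mu{}_\nu(h)=8\pi\left(uT^\mu{}_\nu+P\delta^\mu_\nu\right),\qquad P=\frac{f-\hat R\,\Omega}{16\pi\Omega^2}.
\end{equation}
Differentiating $P$ and using the trace equation gives
\begin{equation}\label{dP}
dP=\tfrac14\tau\,du=u\tau\,d\psi .
\end{equation}
Since $P$ vanishes in vacuum,
\begin{equation}\label{w}
P=\tfrac14(u\tau-w),\qquad w(\tau)=\int_0^\tau u(s)\,ds\ \ge0 .
\end{equation}
We shall rely on the fact that the factor $u$ in Eq.~(\ref{einstein}) is also the ratio of the volume elements,
\begin{equation}\label{vol}
u\sqrt{-h}=\sqrt{-g}.
\end{equation}
It therefore cancels when the field equations are integrated.

As a first application, take any stationary solution, with Killing field $\xi$. Let $\Sigma$ be a compact spacelike region with future unit normal $n$ and volume element $dV$ in the metric $g$, and let $N=-g(n,\xi)>0$. The flux of the dark-metric gravitational field through $\partial\Sigma$ is the Komar mass
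\begin{equation}
K=\frac1{4\pi}\int_\Sigma R^\mu{}_\nu(h)\,n_\mu\xi^\nu\,\frac{dV}{u}.
\end{equation}
By Eqs.~(\ref{einstein}) and (\ref{w}), $R^\mu{}_\nu(h)=8\pi[uT^\mu{}_\nu+\frac14(u\tau+w)\delta^\mu_\nu]$. Hence
\begin{equation}\label{komar}
K=\int_\Sigma\Big[2T_{\mu\nu}n^\mu\xi^\nu-\frac N2\Big(\tau+\frac wu\Big)\Big]dV
\le\int_\Sigma\Big[2T_{\mu\nu}n^\mu\xi^\nu-\frac N2\,\tau\Big]dV .
\end{equation}
The upper bound contains no reference to $f$. For a static source with energy density $\rho$ and mean pressure $\bar p$ we have $\tau=\rho-3\bar p$. Thus, \emph{for every admissible Lagrangian and every static source, of any shape and field strength,}
\begin{equation}\label{threehalves}
K\le\frac32\int_\Sigma N(\rho+\bar p)\,dV .
\end{equation}
In Sec.~\ref{secstar} we show that $3/2$ cannot be lowered.

\subsection{Spherical galaxies: the dark metric}\label{secdark}

Let now
\begin{equation}
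h=-L^2dt^2+d\ell^2+x^2(d\theta^2+\sin^2\theta\,d\varphi^2)
\end{equation}
have a regular centre and $L>0$, with $L\to1$ and $\dot x\to1$ at infinity. The matter has density $\rho$ and radial and tangential pressures with $|p_r|,|p_t|\le\rho$. We describe it by the following integrals over the ball inside a given sphere, taken in the physical metric and assumed bounded:
\begin{equation}
E=\int N\rho\,dV,\qquad E_r=\int N(\rho+p_r)\,dV,\qquad E_t=\int N(\rho+p_t)\,dV .
\end{equation}
Here $E$ is the enclosed baryonic energy referred to infinity. By Eq.~(\ref{vol}), $N\,dV=4\pi uLx^2d\ell$.

The Ricci components of $h$ are
\begin{equation}
R^t{}_t=-\frac{\ddot L}{L}-\frac{2\dot L\dot x}{Lx},\qquad
R^\ell{}_\ell=-\frac{\ddot L}{L}-\frac{2\ddot x}{x},\qquad
R^\theta{}_\theta=\frac{1-\dot x^2}{x^2}-\frac{\ddot x}{x}-\frac{\dot L\dot x}{Lx}.
\end{equation}
In the differences $R^\ell{}_\ell-R^t{}_t$ and $R^\theta{}_\theta-R^t{}_t$ the function $P$ drops out and $u$ is absorbed in the volume element:
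\begin{equation}\label{two}
\frac{d}{d\ell}\Big(\frac{\dot x}{L}\Big)=-\frac{\dot E_r}{xL^2},\qquad
\frac{d}{d\ell}\big(x^2\dot L-Lx\dot x\big)+L=2\dot E_t .
\end{equation}
The first equation shows that $\dot x/L$ decreases to $1$. So $x$ is a global radial coordinate, and $y\equiv L/\dot x$ lies in $(0,1]$. Integrating the first equation from infinity and the second from the centre, we get
\begin{align}
\frac1y&=1+\int_x^\infty\frac{dE_r(s)}{sL^2(s)},\label{y}\\
L^2(1-v_h^2)&=D\equiv\frac yx\Big(\int_0^xy\,ds-2E_t\Big).\label{D}
\end{align}
The last relation is $d(L^2/x^2)/dx=-2D/x^3$. Therefore $L^2$ is an average of $D$:
\begin{equation}\label{L}
L^2=2x^2\int_x^\infty D(s)\,\frac{ds}{s^3}.
\end{equation}

To extract the velocity, define
\begin{equation}
J=\int_0^x\frac{y^2}{L^2}\,dE_r,\qquad \mathcal M=\frac{J+2E_t}{3}.
\end{equation}
Equation (\ref{y}) gives $dy=dJ/x$, so that $\int_0^xy\,ds=xy-J$ and $D=y^2-3y\mathcal M/x$. It follows that
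\begin{equation}
\frac{dD}{x^2}=-d\Big(\frac{y\mathcal M}{x^3}\Big)+\frac2{x^3}\Big[\frac23\,y\,(dJ-dE_t)-\frac{\mathcal M}{x}\,dJ\Big].
\end{equation}
Integrating Eq.~(\ref{L}) by parts gives $L^2v_h^2=L^2-D=x^2\int_x^\infty s^{-2}dD$. We arrive at
\begin{equation}\label{exact}
v_h^2=\frac{y\mathcal M}{bL^3}+2b^2\int_x^\infty\frac1{s^3}\Big[\frac23\,y\,(dJ-dE_t)-\frac{\mathcal M}{s}\,dJ\Big].
\end{equation}
This formula is exact, and $f$ occurs neither in it nor in Eqs.~(\ref{y})--(\ref{L}).

We now estimate it without presupposing that $h$ is a weak field. Suppose only that the baryons satisfy, on every sphere,
\begin{equation}\label{hyp}
\frac Eb+\int_{\rm outside}\frac{dE}{b}\le\epsilon,\qquad |p_r|,|p_t|\le\delta\rho,\qquad \epsilon,\delta\le10^{-3}.
\end{equation}
The first quantity is the depth of their Newtonian potential.

We first show that $L>1/2$ for $x>0$. Otherwise there is a largest $x_0>0$ with $L(x_0)=1/2$. For $x\ge x_0$, using $x=bL$ and $L\ge1/2$, we have $1/y\le1+8(1+\delta)\epsilon$ and $2E_t/x\le4(1+\delta)\epsilon$. Hence $y\ge0.99$ there. Since also $y>0$ for $x<x_0$, Eq.~(\ref{D}) gives
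\begin{equation}
D(x)\ge0.98\,(1-x_0/x)-0.005\qquad(x\ge x_0).
\end{equation}
Then Eq.~(\ref{L}) yields $L^2(x_0)\ge0.98/3-0.005>1/4$, a contradiction.

The bounds on $y$ and $E_t/x$ therefore hold everywhere. They give $0.975\le D\le1$, and the same range for $L^2$. In particular $d\ln b/d\ln x=D/L^2>0$, so $b$ increases outwards. Inserting the improved bound on $L$ in Eqs.~(\ref{y})--(\ref{L}) once more, we find
\begin{equation}\label{apriori}
1-y\le1.04\,\epsilon,\qquad \frac{2E_t}{x}\le2.03\,\epsilon,\qquad 1-4.2\,\epsilon\le L^2\le1,\qquad L^{-3}\le1+6.4\,\epsilon .
\end{equation}
Consequently
\begin{equation}\label{JM}
|dJ-dE|\le(4.3\,\epsilon+\delta)\,dE,\qquad |\mathcal M-E|\le(1.5\,\epsilon+\delta)E .
\end{equation}
The first term of Eq.~(\ref{exact}) thus differs from $E/b$ by at most $(8\epsilon+\delta)E/b$. The bracket in the second term is bounded in modulus by $[\frac23(4.3\,\epsilon+2\delta)+1.02\,\epsilon]\,dE$, and $s^{-3}\le1.0064\,b(s)^{-3}$. Adding the two contributions proves the following statement.

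\emph{For every admissible Lagrangian, every regular, static, spherical, asymptotically flat solution satisfying (\ref{hyp}) obeys, at all radii,}
\begin{equation}\label{main}
\Big|v_h^2-\frac{E(b)}{b}\Big|\le(8\epsilon+3\delta)\Big[\frac{E(b)}b+b^2\int_b^\infty\frac{dE(b')}{b'^3}\Big]\le(8\epsilon+3\delta)\,\epsilon .
\end{equation}

Equations (\ref{exact}) and (\ref{main}) are our first main result. The quantity $E/b$ differs from the Newtonian $M(r)/r$, with $M=\int\rho\,dV$, only by two gravitational redshift factors $N$. If the galaxy is a potential well, $N\le1$, then $E/b\le M/r$. For the galactic values $\epsilon=\delta=10^{-6}$ the error is at most $1.1\times10^{-11}$, or $1\,(\mathrm{km/s})^2$. The law of Ref.~\cite{wsb} requires an excess of more than $35\%$ of $M/r$, so no admissible Lagrangian produces it through the dark metric. Outside a bounded galaxy the metric is Schwarzschild with mass $\mathcal M$, and by Eq.~(\ref{JM}) its lensing mass is baryonic too.

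The derivation used only the form of Eq.~(\ref{einstein}) and the relation (\ref{vol}). Both hold in the Ricci-based theories, whose Lagrangian $\mathcal L_G$ is built from $g$ and the symmetrized Ricci tensor, and which include Eddington-inspired Born--Infeld gravity. Indeed, the metric $h$ generating their connection satisfies \cite{afonso}
\begin{equation}
G^\mu{}_\nu(h)=8\pi\frac{\sqrt{-g}}{\sqrt{-h}}\Big[T^\mu{}_\nu-\Big(\mathcal L_G-\frac\tau2\Big)\delta^\mu_\nu\Big].
\end{equation}
Equations (\ref{exact}) and (\ref{main}) are therefore valid in that whole class, with $b=x/L$ the optical radius of $h$.

\subsection{Spherical galaxies: the physical metric}\label{secphys}

Geodesics of $g$ feel the gradient of $\psi$ as well, and no analogue of Eq.~(\ref{main}) holds for them. To show this we construct the Lagrangian from the rotation curve. A reconstruction in this spirit, for a nonminimal matter coupling on a fixed background, was given in Ref.~\cite{harko}. Here we solve the full field equations. The source is an Einstein cluster \cite{cluster}, that is, a system of stars on randomly oriented circular geodesics of $g$, for which
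\begin{equation}\label{cluster}
p_r=0,\qquad p_t=\tfrac12\rho v^2,\qquad \tau=\rho(1-v^2).
\end{equation}

Choose the unit of length so that the galaxy ends at $x=1$, and fix $x_1<1$. Let the desired curve $V(x)<1$ be such that $V^2/x^2$ is a smooth positive function of $x^2$ on $[0,1]$, and
\begin{equation}\label{Vcond}
\int_0^1\frac{V^2}{1-V^2}\,\frac{dx}x\le\frac15 .
\end{equation}
For galactic speeds this integral is of order $10^{-6}$. Let the desired matter profile be $\tau=\lambda\tau_0$ with $\lambda>0$. Here $\tau_0$ is any smooth function of $x^2$ whose derivative with respect to $x^2$ is negative on $[0,1)$ and which vanishes for $x\ge1$. Finally, take a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,x_1]$ and to $0$ near $x=1$.

The unknown will be $q=v_h^2/x^2$. Given $q$, define successively
\begin{gather}
\Delta=\chi\,\frac{V^2-x^2q}{1-V^2},\qquad \psi=-\int_x^1\Delta\,\frac{ds}s,\qquad u=e^{4\psi},\qquad P=-\int_x^1u\tau\Delta\,\frac{ds}s,\nonumber\\
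\rho=\tau\,\frac{1+\Delta}{1-x^2q},\qquad \frac m{x^3}=4\pi\int_0^1s^2\,(u\rho-P)(sx)\,ds,\qquad
\mathcal Tq=\frac{m/x^3+4\pi P}{1-2m/x}.\label{map}
\end{gather}
We work in the Banach algebra of $C^2$ functions of $x^2\in[0,1]$, on the closed ball of radius $\min(1/2,\min V^2/x^2)$. There $\Delta\ge0$, and $\Delta/x^2$ belongs to the algebra. Each step in (\ref{map}) consists of products, an exponential, bounded linear integral operators, or division by a function bounded away from zero. So each step is bounded and Lipschitz on the ball. Moreover $P$, $\rho$ and $m/x^3$ carry the factor $\lambda$. Both the norm of $\mathcal Tq$ and the Lipschitz constant of $\mathcal T$ are therefore $O(\lambda)$, and for small $\lambda$ the contraction principle gives a fixed point $q=O(\lambda)$.

Define $h$ by $\dot x^2=1-2m/x$ and $d\ln L/d\ln x=x^2q$, and continue it by the Schwarzschild metric for $x\ge1$. The junction is $C^2$ because $\tau_0$ vanishes there to all orders. Put $g=e^{2\psi}h$. By Eq.~(\ref{Delta}) its circular velocity is
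\begin{equation}
v^2=\frac{v_h^2+\Delta}{1+\Delta},
\end{equation}
which equals $V^2$ on $[0,x_1]$ and satisfies $\rho(1-v^2)=\tau$ everywhere.

We must check that $v^2\ge0$ in the cutoff region too. Since $e^{-4/5}>3/7$, condition (\ref{Vcond}) gives $3/7\le u\le1$ and $u\rho\ge3\tau/7$ for small $\lambda$. As $\tau$ decreases outwards, $0\le-P\le\tau(1-u)/4\le\tau/7$ and $m\ge4\pi x^3\tau/7$. Thus $m+4\pi x^3P\ge0$, so $v_h^2\ge0$ and $v^2\ge0$.

With the source (\ref{cluster}), the $tt$ component of Eq.~(\ref{einstein}) is the definition of $m$, and the radial component is $q=\mathcal Tq$. By the Bianchi identity the angular components are equivalent to
\begin{equation}
\frac{dP}{d\ln x}=u\rho\,(v^2-v_h^2),
\end{equation}
which holds because both sides equal $u\tau\Delta$.

It remains to exhibit $f$. Since $\tau$ is strictly decreasing and $\Delta\ge0$, $u$ is a nonincreasing $C^2$ function of $\tau$, equal to $1$ near $\tau=0$. Extend it to larger $\tau$ as a positive nonincreasing $C^2$ function, define $w$ by Eq.~(\ref{w}), and set
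\begin{equation}\label{f}
\hat R=\frac{8\pi w}{\sqrt u},\qquad f=4\pi\Big(\tau+\frac wu\Big).
\end{equation}
Then
\begin{equation}
\frac{df}{d\tau}=8\pi\Big(1-\frac{w}{2u^2}\frac{du}{d\tau}\Big)>0,\qquad \frac{d\hat R}{d\tau}=\sqrt u\,\frac{df}{d\tau}.
\end{equation}
So $f$ is a single-valued admissible function of $\hat R$ with $f'=u^{-1/2}$. It satisfies the trace equation and reproduces $P$.

We have shown that \emph{for all $V$ and $\tau_0$ as above and all sufficiently small $\lambda$, the Lagrangian (\ref{f}) has an exact, regular, asymptotically flat solution with mass $O(\lambda)$ and with $v=V$ on $[0,x_1]$.} In particular, the curve can be exactly flat over as many decades in radius as (\ref{Vcond}) allows, with an arbitrarily large apparent mass discrepancy. The Lagrangian depends on the galaxy, and we make no claim about stability.

\subsection{Disc galaxies}\label{secdisc}

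In the clusters just constructed, the extra attraction is resisted by fast motion in all tangential directions. A cold disc has fast motion only within its plane. We now turn this difference into an exact identity. The method, integration of the Gauss equation over a plane of symmetry, was used in Refs.~\cite{beig,bgs} to exclude two-body equilibria in GR.

Consider the metric (\ref{plane}) with $L>0$, $\dot x>0$ and a regular axis. Assume that $\dot x\to1$ and $x\dot L/L\to0$ at infinity, that the matter has compact support, and that timelike circular geodesics of $g$ exist throughout the matter in the plane. The stress tensor is otherwise arbitrary and may describe any mixture of stars and gas. Let $p_z$ be its component normal to the plane.

By reflection symmetry the hypersurface (\ref{plane}) is totally geodesic. The Gauss equation then says that the normal component of the Einstein tensor is $-1/2$ times the scalar curvature of (\ref{plane}):
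\begin{equation}
8\pi(up_z+P)=\frac{\ddot L}L+\frac{\ddot x}x+\frac{\dot L\dot x}{Lx}-\frac{x^2\dot\omega^2}{4L^2}
=\frac1x\frac d{d\ell}\Big(\dot x+\frac{x\dot L}L\Big)+\frac{\dot x^2}{x^2}\Big(v_h^4-\frac{\beta^2}4\Big).
\end{equation}
We integrate with the area element $dA=2\pi x\,d\ell$. The expression $\dot x+x\dot L/L$ equals $1$ both on the axis and at infinity, so
\begin{equation}\label{gauss}
\int(up_z+P)\,dA=W\equiv\frac1{8\pi}\int\frac{\dot x^2}{x^2}\Big(v_h^4-\frac{\beta^2}4\Big)dA .
\end{equation}
This is the force with which the two halves of the galaxy attract each other.

The term $P$ can now be traded for the rotation curve. Let $A(x)$ be the area inside radius $x$. By Eqs.~(\ref{dP}) and (\ref{Delta}),
\begin{equation}
\int P\,dA=-\int A\,dP=-\frac12\int k\,u\tau\Delta\,dA,\qquad k\equiv\frac{A\dot x}{\pi x^2},
\end{equation}
where $k=1$ for a flat plane. Hence, \emph{for every admissible Lagrangian,}
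\begin{equation}\label{sum}
\int k\,u\tau\,\frac{v^2-\beta v-v_h^2}{1-v^2}\,dA=2\int u\,p_z\,dA-2W .
\end{equation}

This exact sum rule is our second main result. We have $W\ge0$ for all static systems, and for rotating ones whenever the frame dragging obeys $|\beta|\le2|v_h^2|$, pointwise or in the mean-square sense of Eq.~(\ref{gauss}). The left side is then at most $2\int up_z\,dA$. The constant $2$ is optimal among reflection-symmetric systems: for the clusters of Sec.~\ref{secphys}, $\int up_z\,dA$ is of order $\lambda$ while $W=O(\lambda^2)$.

In the rest of this subsection we pass to the Newtonian regime of real discs. This requires no expansion of $f$. Suppose that $\tau$ attains its maximum on the plane, so that all its values occur there. Equation (\ref{Delta}) then gives $|\psi|\le\int|\Delta|\,dx/x$ everywhere, and this is small when both rotation curves are nonrelativistic. By Eq.~(\ref{w}), $|P|\le\frac12\tau\sup|u-1|$. The source in Eq.~(\ref{einstein}) thus differs from the baryonic one by a fraction of order $\sup|\psi|$, however rapidly $\Omega$ varies with density.

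The usual Newtonian limit of GR now applies to $h$. It gives $v_h^2=v_N^2\equiv r\,\partial_r\Phi$ with $\nabla^2\Phi=4\pi\rho$, while $\beta$ is smaller than $v_h^2$ by a factor of order $v$, so that $W>0$. Writing $p_z=\rho\sigma_z^2$, we obtain
\begin{equation}\label{mean}
\big\langle v^2-v_N^2\big\rangle\le2\,\big\langle\sigma_z^2\big\rangle ,
\end{equation}
where the averages are weighted with $\rho(r,0)\,r\,dr$.

The mass discrepancy is largest in the outer disc, so a local version is useful. At this order $\rho\,d\psi=dP$, and the vertical Jeans equation \cite{bt} for the total matter becomes
\begin{equation}
\partial_z(p_z+P)+\frac1r\,\partial_r(rp_{rz})=-\rho\,\partial_z\Phi .
\end{equation}
Put $\Pi=\int_0^\infty\rho\,\partial_z\Phi\,dz$ and $\Theta=\int_0^\infty p_{rz}\,dz$. Integration over $z>0$ gives $P=\Pi+(r\Theta)'/r-\rho\sigma_z^2$ on the plane. Since $v^2-v_N^2=r\psi'=rP'/\rho$, the rotation curve is
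\begin{equation}\label{local}
v^2=v_N^2+\frac r\rho\,\frac d{dr}\Big[\Pi+\frac{(r\Theta)'}r-\rho\sigma_z^2\Big],
\end{equation}
with no free function or parameter left.

Assume that $\rho$ does not increase with $|z|$. Then $\partial_z\Phi$ is superharmonic for $z>0$ and vanishes on the plane and at infinity, so it is nonnegative and $\Pi\ge0$. Multiplying Eq.~(\ref{local}) by $\rho\,(r-r_1^2/r)$ and integrating by parts, we find for every $r_1$
\begin{equation}\label{outer}
\int_{r_1}^\infty\Big(1-\frac{r_1^2}{r^2}\Big)(v^2-v_N^2)\,\rho\,r\,dr\le2\int_{r_1}^\infty\sigma_z^2\,\rho\,r\,dr+2r_1\Theta(r_1).
\end{equation}
Exponential decay of the matter is enough for this step.

For instance, let the midplane density fall as $e^{-r/r_d}$ for $r\ge r_1=\alpha r_d$, and let the radial and vertical dispersions there be at most $\sigma$. By the Cauchy--Schwarz inequality $|\Theta(r_1)|\le\sigma^2\rho_1H$, where $\rho_1=\rho(r_1,0)$ and $H=\rho_1^{-1}\int_0^\infty\rho(r_1,z)\,dz$. The right side of (\ref{outer}) is at most $2\sigma^2\rho_1r_d^2(1+\alpha)(1+H/r_d)$. By Jensen's inequality the total weight on the left is
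\begin{equation}
\rho_1r_d^2\int_0^\infty se^{-s}\Big(1+\frac{\alpha}{\alpha+s}\Big)ds\ \ge\ 2\rho_1r_d^2\,\frac{\alpha+1}{\alpha+2}.
\end{equation}
The mean taken with this weight therefore satisfies
\begin{equation}\label{expo}
\big\langle v^2-v_N^2\big\rangle_{r>r_1}\le\sigma^2\Big(2+\frac{r_1}{r_d}\Big)\Big(1+\frac H{r_d}\Big).
\end{equation}
As an illustration, $\sigma=15$~km/s, $r_1=5r_d$ and $H=0.2\,r_d$ give less than $(44\ \mathrm{km/s})^2$. An outer disc rotating at $150$~km/s with $v_N\le100$~km/s needs more than $(111\ \mathrm{km/s})^2$. This mean extends over the whole outer disc. If the curve is known only on a finite interval one can use Eq.~(\ref{local}) directly: for $\Theta=0$, constant $\sigma_z$ and outwardly decreasing $\Pi$, it gives $v^2-v_N^2\le\sigma_z^2\,r/r_d$ at each radius.

\subsection{An example: the quadratic Lagrangian}\label{secstar}

For the Starobinsky model $f=\hat R+\gamma\hat R^2$ the trace equation gives $\hat R=8\pi\tau$, and so
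\begin{equation}
\Omega=1+16\pi\gamma\tau,\qquad w=\frac\tau\Omega,\qquad P=-\frac{4\pi\gamma\tau^2}{\Omega^2}.
\end{equation}
In spherical symmetry the $tt$ and radial components of Eq.~(\ref{einstein}) yield
\begin{equation}\label{star}
v_h^2=\frac{m+4\pi x^3\,(p_r-4\pi\gamma\tau^2)/\Omega^2}{x-2m},\qquad
m=4\pi\int_0^x\frac{\rho+4\pi\gamma\tau^2}{\Omega^2}\,s^2ds .
\end{equation}
For dust, keeping the leading correction in $m/x$ and the term explicit in $\gamma$, one recovers the velocity formula of Ref.~\cite{sbw}, whose $\kappa\gamma$ is our $8\pi\gamma$. The mass function there contains $\rho/\Omega$ in place of $\rho/\Omega^2$. Our second factor of $\Omega^{-1}$ comes from raising the index with $h$. Equation (\ref{main}) shows that the nearly Newtonian curves of Ref.~\cite{sbw} cannot be changed by another value or sign of $\gamma$, or by another spherical mass model satisfying (\ref{hyp}).

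For a disc, Eq.~(\ref{gauss}) becomes $4\pi\gamma\int u\tau^2dA=\int up_z\,dA-W$. In the Newtonian regime this gives $\gamma\le\langle\sigma_z^2\rangle/(4\pi\langle\rho\rangle)$.

Finally, for static dust Eq.~(\ref{komar}) reads
\begin{equation}
K=\int_\Sigma\frac{3-\Omega}2\,N\rho\,dV .
\end{equation}
Take $\gamma<0$. Then Eq.~(\ref{einstein}) describes a perfect fluid with pressure $4\pi|\gamma|\rho^2/\Omega^2$ and density $\rho(3+\Omega)/(4\Omega^2)$. Both are smooth functions of $\rho$ with positive derivative while $0<\Omega<1$. A regular static spherical solution therefore exists near the centre for every central value $\Omega_c\in(0,1)$ \cite{rendall}. On small central balls $K/E$ tends to $(3-\Omega_c)/2$, which can be arbitrarily close to $3/2$. This proves that the constant in Eq.~(\ref{threehalves}) is optimal.

\section{Conclusions}

We have studied the rotation curves of both Palatini metrics for an arbitrary admissible Lagrangian. If free fall follows the dark metric, a spherical galaxy rotates at the Newtonian speed of its baryons within the error (\ref{main}), and the same holds in every Ricci-based theory. The dark metric sought in Refs.~\cite{sbw,wsb} therefore does not exist in this class. In $f(\hat R)$ gravity without spatial symmetry, the gravitating mass is still limited by Eq.~(\ref{komar}).

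If free fall follows the physical metric, the answer depends on the kind of galaxy. A spherical cluster can be given any nonrelativistic rotation curve by the Lagrangian (\ref{f}). Every reflection-symmetric equilibrium of the type considered must, however, obey the sum rule (\ref{sum}), so extra rotation requires comparable vertical motion. This extends the negative conclusion of Ref.~\cite{hrtw} for cold discs from the quadratic approximation to all admissible Lagrangians.

The results up to and including Eq.~(\ref{sum}) involve no weak-field approximation. Equations (\ref{mean})--(\ref{expo}) use the standard Newtonian limit of GR for the dark metric, and we have not given explicit error constants for them. Like the earlier works, we have evaluated the conformal factor on the smoothed density, a step which is not automatic in Palatini gravity \cite{lms}. We have fitted no data. Since Eq.~(\ref{local}) contains only the distribution and motions of the baryons, measurements of disc thickness and velocity dispersion can test all these Lagrangians at once.

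\end{document}
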